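\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\calF{\mathcal{F}}
\def\calK{\mathcal{K}}
\def\calN{\mathcal{N}}
\def\calV{\mathcal{V}}
\def\xvec{\boldsymbol{x}}
\def\yvec{\boldsymbol{y}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}
\allowdisplaybreaks

\title{Asymptotic enumeration of commuting matrices\\
with entries in a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the asymptotic number of commuting pairs, and of commuting
triples, of $n\times n$ matrices whose entries lie in a fixed finite set of
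complex numbers. For example, there are $(5+o(1))2^{n^2}$ commuting pairs and
$(19+o(1))2^{n^2}$ commuting triples of 0-1 matrices.
The behaviour changes for longer tuples: over any set of size $q$ there are
$q^{(\max\{1,k/4\}+o(1))n^2}$ commuting $k$-tuples.
More generally, for every system of homogeneous quadratic expressions in
random matrices with independent, finitely supported entries, we find the
exponential order of the largest probability of taking a prescribed value.
\end{abstract}

\section{Introduction}\label{s:intro}

Commuting matrices have been counted over finite fields~\cite{FF}, over the
integers~\cite{BSW,CM} and over arbitrary finite sets of reals~\cite{Mudgal}.
In characteristic zero, these results fix the order of the matrices and let
the set of permitted entries grow. We consider the opposite regime, which is
the usual one in combinatorics: the set of entries is fixed and the order
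tends to infinity. The simplest instance asks how many pairs of $n\times n$
0-1 matrices commute. We give an asymptotic formula for pairs and for triples
over every finite set of complex numbers, and we find the exponential order
for tuples of every fixed length.

Fix a finite set $A\subset\C$ of size $q\ge2$ and an integer $k\ge2$.
A $k$-tuple $(X_1,\ldots,X_k)$ of matrices is \emph{commuting} if
$X_aX_b=X_bX_a$ for all $a,b$. Let $N_k(A,n)$ be the number of commuting
$k$-tuples of matrices from $A^{n\times n}$. We write $[n]=\{1,\ldots,n\}$.
Limits are taken as $n\to\infty$, and implicit constants may depend on
$A$, $k$ and any other data declared to be fixed.

Feit and Fine~\cite{FF} counted commuting pairs over the field of order $q$
exactly. Their number has order $q^{n^2+n}$; see~\cite{BCFH} for finer
asymptotics. For $A=\{-t,\ldots,t\}$ with $n$ fixed and $t\to\infty$,
Browning, Sawin and Wang~\cite{BSW} proved that
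$N_2(A,n)=O_n(t^{n^2+2-2/(n+1)})$. Further results for growing $t$ appear
in~\cite{CM,LSZ}. Mudgal~\cite{Mudgal} proposed estimating $N_2(A,n)$ for
arbitrary finite sets of reals, and treated $n=2$.

Much less is known when $A$ is fixed. If $A$ is a complete set of residues
modulo a prime $q$, as $\{0,1\}$ is, then reduction modulo $q$ and~\cite{FF}
give $N_2(A,n)=O(q^{n^2+n})$. We will see that this is too large by a factor
of order $q^n$. For $k\ge4$, reduction gives the wrong coefficient of $n^2$
in the exponent, because the field of order $q$ admits at least
$q^{(k+1)n^2/4-O(n)}$ commuting $k$-tuples.
We know of no earlier determination of that coefficient for general $A$, or
for $k\ge3$, and of no published conjecture for its value.
The closest problem to have been studied for large $n$ is the enumeration of
$\pm1$ matrices which commute with their own transpose.
Deneanu and Vu~\cite{DV} conjectured that there are $2^{(1/2+o(1))n^2}$ of
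them. Their upper bound was improved by Ferber, Jain and Zhao~\cite{FJZ},
and Young~\cite{Young} recently obtained $2^{\binom n2+O(n)}$.

Our method is to study a random solution of the equations. Each equation
says that a bilinear function of one row and one column is constant.
We estimate a generating function attached to such a pair by Fourier
inversion and Cauchy's coefficient formula, reading the row forwards and the
column backwards. The device of reading two vectors in opposite directions
is due to Rao and Yehudayoff~\cite{RY}, who used it to prove
anticoncentration of the inner product of two independent vectors of large
entropy. Rows and columns are made nearly independent by conditioning on a
few columns, as in Montanari~\cite{Montanari} and Raghavendra and
Tan~\cite{RT}. Perturbations of small rank are handled with a version of an
inequality from~\cite{FJZ}. We prove the forms of these tools that we need.

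\subsection{Notation and results for commuting matrices}\label{ss:commuting}

Let $G=\{\alpha\in\C:\alpha A=A\}$, which is a finite group, and put $g=|G|$.
For $n\ge2$, the number of scalar matrices in $A^{n\times n}$ is
\[
 \sigma:=\begin{cases} q,&\text{if $0\in A$;}\\ 0,&\text{otherwise.}\end{cases}
\]
Call a $k$-tuple of matrices from $A^{n\times n}$ \emph{trivial} if there is
some $X\in A^{n\times n}$ such that each member is either a scalar matrix or
equal to $\alpha X$ with $\alpha\in G$. Trivial tuples are commuting.
Our main result says that almost all commuting pairs and triples are trivial.

\begin{theorem}\label{thm:main}
Let $A\subset\C$ be a fixed set of size $q\ge2$, and let $k\in\{2,3\}$. Then
\[
 N_k(A,n)=\Bigl(c_k(A)+O\bigl((1-1/q)^n\bigr)\Bigr)\,q^{n^2},
 \qquad\text{where}\quad c_k(A):=\frac{(g+\sigma)^k-\sigma^k}{g}.
\]
The proportion of commuting $k$-tuples which are not trivial is
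$O((1-1/q)^n)$.
\end{theorem}

Some values of the constant are shown in Table~\ref{t:constants}.
For instance, two independent uniformly random $\pm1$ matrices commute with
probability $(2+O(2^{-n}))2^{-n^2}$. The variety of commuting triples is
reducible for large $n$~\cite{Guralnick}, but its additional components make
no contribution to the main term.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$A$ & $\{0,1\}$ & $\{-1,1\}$ & $\{-1,0,1\}$ & $\{1,2\}$\\
\hline
$c_2(A)$ & 5 & 2 & 8 & 1\\
\hline
$c_3(A)$ & 19 & 4 & 49 & 1\\
\hline
\end{tabular}
\caption{The constant in Theorem~\ref{thm:main}.\label{t:constants}}
\end{table}

The restriction to $k\le3$ is necessary. For any $P\subset[n]$, matrices
supported on $P\times([n]\setminus P)$ commute with each other, as in Schur's
commutative algebras of maximum dimension~\cite{Schur}.
Taking $|P|=\lfloor n/2\rfloor$ in all possible ways shows that
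$N_4(\{0,1\},n)/2^{n^2}\to\infty$.
On the exponential scale, no construction beats the better of this one and
the trivial one.

\begin{theorem}\label{thm:tuples}
Let $A\subset\C$ be a fixed set of size $q\ge2$, and fix $k\ge2$. Then
\[
   N_k(A,n)=q^{(\max\{1,\,k/4\}+o(1))\,n^2}.
\]
\end{theorem}

We do not obtain a formula with relative error $o(1)$ when $k\ge4$.

\subsection{General quadratic equations}\label{ss:general}

Fix a finite set $\varOmega\subset\C^k$, where now $k\ge1$, and a bilinear
map $\omega:\C^k\times\C^k\to\C^d$. We identify an array
$M=(M_{ij})\in\varOmega^{n\times n}$ with the tuple of matrices
$X_1,\ldots,X_k$ for which $M_{ij}=((X_1)_{ij},\ldots,(X_k)_{ij})$.
Define the array $Q(M)$ by
\begin{equation}\label{eq:Q}
   Q(M)_{ii'}:=\sum_{j\in[n]}\omega(M_{ij},M_{ji'}).
\end{equation}
Thus $Q(M)$ is an arbitrary list of $d$ linear combinations of the products
$X_aX_b$. The commutators $X_aX_b-X_bX_a$ correspond to
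\begin{equation}\label{eq:wedge}
   \omega(x,y)=(x_ay_b-x_by_a)_{1\le a<b\le k}.
\end{equation}

A \emph{null pair} is a pair $(R,C)$ of subspaces of $\C^k$ such that
$\omega(x,y)=0$ for all $x\in R$ and $y\in C$.
Let $\xi$ be a fixed random vector with support $\varOmega$.
For a subspace $W$, put
\[
   \rho(W):=\max_{u\in\C^k}\Prob(\xi\in u+W).
\]
Finally, define
\[
   \varPhi:=\sup\,\E\log\rho(R\cap C'),
\]
where the supremum is over all finitely supported distributions on null
pairs, and $(R,C)$, $(R',C')$ are independent samples from the distribution.

\begin{theorem}\label{thm:general}
If the entries of $M$ are independent copies of $\xi$, then
\[
   \max_Z\,\Prob\bigl(Q(M)=Z\bigr)=\exp\bigl((\varPhi+o(1))\,n^2\bigr).
\]
\end{theorem}

The quantity $\varPhi$ does not involve $n$, and it can often be evaluated.

\begin{corollary}\label{cor:examples}
Let all entries of $X_1,\ldots,X_k$ be independent copies of a fixed,
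finitely supported complex random variable whose largest atom has
probability $p<1$. Then
\begin{itemize}\itemsep=0pt
\item[\emph{(a)}] $\max_Z\Prob(X_1^2=Z)=p^{(3/4+o(1))n^2}$;
\item[\emph{(b)}] for $k\ge2$, the maximum over all matrices $Z_{ab}$ of the
probability that $X_aX_b-X_bX_a=Z_{ab}$ for all $a<b$ is
$p^{(k-\max\{1,k/4\}+o(1))n^2}$.
\end{itemize}
\end{corollary}

\subsection{Structure of the paper}

Section~\ref{s:outline} reduces Theorem~\ref{thm:main} to two lemmas.
Some elementary bounds are collected in Section~\ref{s:bounds}.
The analytic part of the argument is in Section~\ref{s:vectors}, and it is
converted into a description of random solutions in
Section~\ref{s:structure}. From this we obtain Theorem~\ref{thm:general},
Corollary~\ref{cor:examples} and Theorem~\ref{thm:tuples} in
Section~\ref{s:exponents}. The two lemmas of Section~\ref{s:outline} are
proved in Section~\ref{s:deferred}.

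\section{Proof outline for Theorem~\ref{thm:main}}\label{s:outline}

Let $\calV$ be the finite set of vectors obtained by dividing a nonzero
element of $(A-A)^k$ by its first nonzero coordinate.
Given $v\in\calV$, let $a=a(v)$ be the position of that coordinate, so
$v_a=1$, and define
\begin{equation}\label{eq:T}
   T_b:=X_b-v_bX_a\qquad\text{for $b\in[k]$.}
\end{equation}
If $(X_1,\ldots,X_k)$ is commuting then $X_a$ commutes with every $T_b$.
For $0<\theta<1$, call the tuple \emph{$\theta$-collinear} if there are
$v\in\calV$ and $\lambda_1,\ldots,\lambda_k\in\C$ such that
\begin{equation}\label{eq:collinear}
   \rank(T_b-\lambda_bI)\le\theta n\qquad\text{for all $b\in[k]$.}
\end{equation}
The first lemma disposes of tuples which are far from trivial, and the second
disposes of perturbations of small rank.

\begin{lemma}\label{lem:far}
Let $k\in\{2,3\}$ and $0<\theta<1$. There is a constant $c>0$ such that, for
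large $n$, at most $q^{(1-c)n^2}$ commuting $k$-tuples from $A^{n\times n}$
fail to be $\theta$-collinear.
\end{lemma}

\begin{lemma}\label{lem:near}
If $\theta>0$ is a small enough constant, then at most
$n^{O(1)}q^{n^2-2n}$ commuting $k$-tuples from $A^{n\times n}$ satisfy
\eqref{eq:collinear} for some $v,\lambda_1,\ldots,\lambda_k$ such that the
matrices $T_b-\lambda_bI$ are not all zero.
\end{lemma}

We now deduce Theorem~\ref{thm:main}. Since $q^{-2}<1-1/q$, the tuples
covered by the two lemmas number $O((1-1/q)^nq^{n^2})$.
Every other commuting tuple satisfies
\[
    X_b=v_bX_a+\lambda_bI\qquad\text{for all $b\in[k]$,}
\]
for some $v\in\calV$ and some $\lambda_b\in A-v_bA$. There are $O(1)$ choices
for these parameters, and together with $X_a$ they determine the tuple.

If $v_bA\subseteq A$ then $v_b=0$ or $v_b\in G$. So, unless the tuple is
trivial, there is an index $b$ for which one of the following holds.
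\begin{itemize}\itemsep=0pt
\item $v_bA\not\subseteq A$. Then the off-diagonal entries of $X_a$ are
confined to a fixed proper subset of $A$.
\item $v_b\in G$ and $\lambda_b\ne0$. Then $v_bA+\lambda_b=A+\lambda_b$ is not
contained in $A$, so the diagonal entries of $X_a$ are confined to a fixed
proper subset of $A$.
\end{itemize}
Either way there are at most $(1-1/q)^nq^{n^2}$ choices for $X_a$.
Hence the number of nontrivial commuting tuples is $O((1-1/q)^nq^{n^2})$.

Each of the $q^{n^2}-\sigma$ nonscalar matrices $X$ gives rise to
$(g+\sigma)^k-\sigma^k$ trivial tuples with a nonscalar member, and each such
tuple arises from exactly $g$ matrices $X$. So the number of trivial tuples
is $c_k(A)(q^{n^2}-\sigma)+\sigma^k$. This proves Theorem~\ref{thm:main}.

\section{Some useful bounds}\label{s:bounds}

The first bound is the observation of Odlyzko~\cite{Odlyzko}.

\begin{lemma}\label{lem:odlyzko}
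If the coordinates of a random vector in $\C^m$ are independent and have no
atom of probability greater than $p$, then the vector lies in a given affine
subspace of codimension $r$ with probability at most $p^r$.
In particular, an affine subspace of dimension $r$ contains at most $q^r$
points of $A^m$.
\end{lemma}

\begin{proof}
On an affine subspace of codimension $r$, some $r$ coordinates are functions
of the others. Condition on the others.
\end{proof}

\begin{lemma}\label{lem:centraliser}
If $T\in\C^{n\times n}$ and $\rank(T-\lambda I)>\theta n$ for all
$\lambda\in\C$, then at most $q^{(1-\theta)n^2}$ matrices in $A^{n\times n}$
commute with $T$.
\end{lemma}

\begin{proof}
Each eigenvalue of $T$ has fewer than $(1-\theta)n$ Jordan blocks, so $\C^n$
is generated as a $\C[T]$-module by at most $(1-\theta)n$ vectors.
A matrix commuting with $T$ is determined by the images of these vectors.
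Hence the centraliser of $T$ has dimension at most $(1-\theta)n^2$, and
Lemma~\ref{lem:odlyzko} applies.
\end{proof}

For even $\ell$, let $\kappa_\ell$ be the largest atom of
$\zeta_1-\zeta_2+\cdots+\zeta_{\ell-1}-\zeta_\ell$, where the $\zeta_t$ are
independent and uniform on $A$. The Kolmogorov--Rogozin
inequality~\cite{Rogozin}, applied to a real projection which is injective
on $A$, gives $\kappa_\ell=O(\ell^{-1/2})$.
The next lemma and its proof follow~\cite[Theorem~1.11]{FJZ}, which is the
case of signs.

\begin{lemma}\label{lem:halasz}
Let $\ell$ be even, let $\xvec$ be uniform on $A^\varLambda$, and let $L$ be
a linear map on $\C^\varLambda$. Suppose that there are disjoint sets
$I_1,\ldots,I_\ell\subseteq\varLambda$ such that the restriction $L_t$ of $L$
to $\C^{I_t}$ has rank at least $s$ for each $t$.
Then $\Prob(L\xvec=y)\le\kappa_\ell^s$ for every $y$.
\end{lemma}

\begin{proof}
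Condition on the coordinates outside $I_1\cup\cdots\cup I_\ell$.
The values of the vectors $L_t\xvec_{I_t}$ generate a finitely generated
abelian group. Let $f_t$ be the characteristic function of $L_t\xvec_{I_t}$,
defined on the dual group with its Haar probability measure.
By Fourier inversion and H\"older's inequality, the probability is at most
\[
   \int\prod_{t=1}^\ell|f_t|\le\prod_{t=1}^\ell\Bigl(\int|f_t|^\ell\Bigr)^{1/\ell}.
\]
Now $\int|f_t|^\ell=\Prob(L_t\yvec=0)$, where the coordinates of $\yvec$ are
independent copies of $\zeta_1-\zeta_2+\cdots-\zeta_\ell$.
This is at most $\kappa_\ell^s$ by Lemma~\ref{lem:odlyzko}.
\end{proof}

We write $H$ for entropy and $I(\,\cdot\,;\,\cdot\,)$ for mutual information,
and use their standard properties~\cite{CT}.
Let $\Prob$ be the joint law of $(\xvec,\yvec)$ and let $\Prob_0$ be the
product of its marginals. The data processing inequality, applied to the
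indicator of an event $\mathcal A$, gives
\begin{equation}\label{eq:information}
   \Prob(\mathcal A)\,\log\frac1{\Prob_0(\mathcal A)}\le I(\xvec;\yvec)+\log2 .
\end{equation}

\section{Two vectors with a constant product}\label{s:vectors}

In this section and the next, $\varOmega$ and $\omega$ are fixed and
arbitrary. For $x,y\in\varOmega^n$ write
$\langle x,y\rangle:=\sum_j\omega(x_j,y_j)$. We write $x_{<j}$ and $y_{>j}$
for the coordinates before and after position $j$.
A \emph{mode} of a distribution on $\varOmega$ is a value of greatest
probability, with ties broken by a fixed ordering.

Suppose that we predict the coordinates of one random vector from left to
right, and those of another from right to left. If the product of the vectors
is constant, and they share little information, then the two prediction
errors annihilate each other in nearly every position.

\begin{lemma}\label{lem:errors}
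Let $K>0$ and $0<\delta<1$, and let $n$ be sufficiently large in terms of
$K,\delta,\varOmega,\omega$. Let $(\xvec,\yvec)$ be a random element of
$\varOmega^n\times\varOmega^n$ such that $I(\xvec;\yvec)\le K$ and
$\langle\xvec,\yvec\rangle$ is constant.
Let $\hat\xvec_j$ be the mode of $\xvec_j$ given $\xvec_{<j}$, and let
$\hat\yvec_j$ be the mode of $\yvec_j$ given $\yvec_{>j}$. Then
\[
  \E\,\bigl|\{j:\omega(\xvec_j-\hat\xvec_j,\,\yvec_j-\hat\yvec_j)\ne0\}\bigr|
  \le\delta n .
\]
\end{lemma}

\begin{proof}
Let $\mu_j$ be the conditional law of $\xvec_j$ given $\xvec_{<j}$, and let
$\nu_j$ be that of $\yvec_j$ given $\yvec_{>j}$.
Put $\gamma:=\delta/(4|\varOmega|)$. Call $j$ \emph{active} if there are
$a,a',b,b'\in\varOmega$ with
\[
  \mu_j(a),\,\mu_j(a'),\,\nu_j(b),\,\nu_j(b')\ge\gamma
  \quad\text{and}\quad \omega(a-a',b-b')\ne0 .
\]
Whether $j$ is active depends only on $\xvec_{<j}$ and $\yvec_{>j}$.
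Let $D$ be the number of active indices.

Modes have probability at least $\gamma$, while each of the events
$\mu_j(\xvec_j)<\gamma$ and $\nu_j(\yvec_j)<\gamma$ has probability at most
$\delta/4$. So the expectation in the lemma is at most $\E D+\delta n/2$,
and it suffices to prove that
\begin{equation}\label{eq:goal}
   \Prob(D\ge\delta n/4)\le\delta/4 .
\end{equation}
We first estimate the corresponding probability under $\Prob_0$, the product
of the marginal laws, whose expectation we denote by $\E_0$.

Let $\mathcal U$ be the finite set of nonzero values of
$\omega(a-a',b-b')$. We may assume that $\mathcal U$ is nonempty.
Choose an $\R$-linear map $\varphi:\C^d\to\R$ which takes irrational values
on $\mathcal U$, and for integers $m$ define the character
$\chi_m(u):=\exp(2\pi\sqrt{-1}\,m\varphi(u))$.
Fix an integer $L>2$ with $(K+\log2)/\log(L/2)\le\delta/4$, and put
\[
   c:=\min\{1-\operatorname{Re}\chi_m(u): u\in\mathcal U,\ 0<|m|<L\}>0,
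   \qquad \tau:=(1-c\gamma^4)^{-1/4}>1 .
\]
Fix $m$ with $0<|m|<L$. Define the operator
$\calK_j:L^2(\mu_j)\to L^2(\nu_j)$ by
\[
   (\calK_jf)(b):=\sum_{a\in\varOmega}\mu_j(a)\,\chi_m(\omega(a,b))\,f(a).
\]
Its norm satisfies
\begin{align*}
  \|\calK_j\|^4&\le\tr\bigl((\calK_j^*\calK_j)^2\bigr)\\
   &=\sum_{a,a',b,b'}\mu_j(a)\mu_j(a')\nu_j(b)\nu_j(b')\,
      \operatorname{Re}\chi_m\bigl(\omega(a-a',b-b')\bigr).
\end{align*}
Therefore
\begin{equation}\label{eq:norm}
   \|\calK_j\|\le1\ \text{ always},\qquad
   \|\calK_j\|\le\tau^{-1}\ \text{ if $j$ is active}.
\end{equation}

Consider the generating function
\[
    F(z):=\E_0\bigl(\chi_m(\langle\xvec,\yvec\rangle)\,z^D\bigr),
\]
a polynomial of degree at most $n$. We claim that $|F(z)|\le1$ for
$|z|=\tau$. Let $w_j=w_j(x_{<j},y_{>j})$ equal $z$ if $j$ is active and $1$
otherwise. Put $f_{n+1}:=1$, and for $j=n,\ldots,1$ define
\[
   f_j(x_{<j},y_{\ge j}):=w_j\sum_{a\in\varOmega}\mu_j(a)\,
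      \chi_m(\omega(a,y_j))\,f_{j+1}\bigl((x_{<j},a),\,y_{>j}\bigr).
\]
This recursion averages over $\xvec$ one coordinate at a time, so
$F(z)=\E_0f_1(\yvec)$. None of $w_j$, $\mu_j$, $\nu_j$ and $f_{j+1}$ depends
on $y_j$. Hence, for fixed $x_{<j}$ and $y_{>j}$, the function
$y_j\mapsto f_j$ is the image under $w_j\calK_j$ of the function
$a\mapsto f_{j+1}$. By~\eqref{eq:norm},
\[
   \sum_b\nu_j(b)\,\bigl|f_j\bigl(x_{<j},(b,y_{>j})\bigr)\bigr|^2
   \le\sum_a\mu_j(a)\,\bigl|f_{j+1}\bigl((x_{<j},a),y_{>j}\bigr)\bigr|^2 .
\]
Averaging under $\Prob_0$ gives $\E_0|f_j|^2\le\E_0|f_{j+1}|^2$.
Thus $|F(z)|^2\le\E_0|f_1|^2\le1$, as claimed.

By Cauchy's formula, the coefficient of $z^t$ in $F$ has modulus at most
$\tau^{-t}$. Summing over $t\ge\delta n/4$,
\begin{equation}\label{eq:cauchy}
   \bigl|\E_0\bigl(\chi_m(\langle\xvec,\yvec\rangle)\,
     \mathbf 1_{\{D\ge\delta n/4\}}\bigr)\bigr|\le(n+1)\,\tau^{-\delta n/4}.
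\end{equation}
Let $u_0$ be the value of $\langle\xvec,\yvec\rangle$ under $\Prob$, and let
$\mathcal A$ be the event that $\langle\xvec,\yvec\rangle=u_0$ and
$D\ge\delta n/4$. For all $u$ we have
\[
   \mathbf 1_{\{u=u_0\}}\le\Bigl|\frac1L\sum_{m=1}^L\chi_m(u-u_0)\Bigr|^2
    =\frac1{L^2}\sum_{m,m'=1}^L\chi_{m-m'}(u-u_0).
\]
Applying~\eqref{eq:cauchy} to the terms with $m\ne m'$ gives
\[
   \Prob_0(\mathcal A)\le1/L+(n+1)\tau^{-\delta n/4}\le2/L
\]
for large $n$. Now~\eqref{eq:information} and the choice of $L$ show that
$\Prob(\mathcal A)\le\delta/4$, which is~\eqref{eq:goal}.
\end{proof}

\section{The structure of a random solution}\label{s:structure}

We write $M_{i\cdot}$ and $M_{\cdot j}$ for the rows and columns of $M$, and
$M_{\cdot S}$ for the columns indexed by $S\subseteq[n]$.
The entries to the left of cell $(i,j)$ form $M_{i,<j}$, and those below it
form $M_{>i,j}$. Let $\calN$ be the finite set of null pairs in which both
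subspaces are spanned by subsets of $\varOmega-\varOmega$.

\begin{proposition}\label{prop:structure}
There is a sequence $\eps_n\to0$, depending only on $\varOmega$ and $\omega$,
with the following property. For every random element $M$ of
$\varOmega^{n\times n}$ such that $Q(M)$ is constant, there are
\begin{itemize}\itemsep=0pt
\item[\emph{(a)}] a nonrandom set $S\subseteq[n]$ with $|S|\le\eps_nn$;
\item[\emph{(b)}] for each cell $(i,j)$, an $\varOmega$-valued function
$P_{ij}$ of $(M_{\cdot S},M_{i,<j})$ and an $\varOmega$-valued function
$P'_{ij}$ of $(M_{\cdot S},M_{>i,j})$;
\item[\emph{(c)}] for each $j$, a pair $(R_j,C_j)\in\calN$ which is a
function of $M$;
\end{itemize}
such that the set of \emph{exceptional cells}
\[
   E:=\bigl\{(i,j):M_{ij}\notin(P_{ij}+R_j)\cap(P'_{ij}+C_i)\bigr\}
\]
has expected size at most $\eps_nn^2$.
\end{proposition}

\begin{proof}
It is enough to prove the statement with $\eps_n$ replaced by a constant
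$\eps\in(0,1)$, for all $n$ that are large in terms of $\eps$, $\varOmega$
and $\omega$. We may assume that $|\varOmega|\ge2$.

Put $t_0:=\lfloor\eps n\rfloor$. For any $i,a_1,\ldots,a_{t_0}\in[n]$, the
chain rule gives
\[
   \sum_{t=1}^{t_0}I\bigl(M_{i\cdot};M_{\cdot a_t}\bigm|
      M_{\cdot a_1},\ldots,M_{\cdot a_{t-1}}\bigr)
   \le H(M_{i\cdot})\le n\log|\varOmega| .
\]
Averaging over $i,a_1,\ldots,a_{t_0}$, we find a set $S$ of size less than
$t_0$ such that
\begin{equation}\label{eq:pinning}
   \frac1{n^2}\sum_{i,i'}I(M_{i\cdot};M_{\cdot i'}\mid M_{\cdot S})
   \le K_0:=2\eps^{-1}\log|\varOmega| .
\end{equation}
Let $P_{ij}$ be the mode of $M_{ij}$ given $(M_{\cdot S},M_{i,<j})$, and let
$P'_{ij}$ be its mode given $(M_{\cdot S},M_{>i,j})$. On arguments of
probability zero, define these functions arbitrarily.
Put $e_{ij}:=M_{ij}-P_{ij}$ and $e'_{ij}:=M_{ij}-P'_{ij}$, and set
\[
   \eta:=\frac{\eps}{4\,|\varOmega-\varOmega|},\qquad \delta:=\eps\eta^2/8 .
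\]

Choose $i,i'$ uniformly at random and reveal $M_{\cdot S}$.
By~\eqref{eq:pinning} and Markov's inequality, with probability at least
$1-\delta$ the mutual information of $M_{i\cdot}$ and $M_{\cdot i'}$ under
the resulting conditional law is at most $K_0/\delta$.
Also, $\langle M_{i\cdot},M_{\cdot i'}\rangle=Q(M)_{ii'}$ is constant.
Applying Lemma~\ref{lem:errors} to this conditional law, we obtain
\begin{equation}\label{eq:triples}
   \E\,\bigl|\{(i,j,i'):\omega(e_{ij},e'_{ji'})\ne0\}\bigr|\le2\delta n^3 .
\end{equation}

Let $R_j$ be the span of the vectors which occur as $e_{ij}$ for at least
$\eta n$ values of $i$. Let $C_j$ be the span of the vectors which occur as
$e'_{ji'}$ for at least $\eta n$ values of $i'$.
Call $j$ \emph{bad} if $(R_j,C_j)$ is not a null pair.
A bad index is the middle term of at least $\eta^2n^2$ of the triples
in~\eqref{eq:triples}, so the expected number of bad indices is at most
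$2\delta n/\eta^2=\eps n/4$.

Before any modification, there are at most
$|\varOmega-\varOmega|\,\eta n^2=\eps n^2/4$ cells with $e_{ij}\notin R_j$,
and at most the same number with $e'_{ij}\notin C_i$.
Now replace $(R_j,C_j)$ by the pair of zero subspaces for each bad $j$.
Each replacement affects only column $j$ and row $j$.
Hence $\E|E|\le\eps n^2/2+2n\cdot\eps n/4=\eps n^2$.
\end{proof}

The two predictions can be used simultaneously if we expose the rows from
the bottom upwards and each row from left to right.
In the next lemma, $\Prob_\xi$ is the law of an array whose entries are
independent copies of $\xi$.

\begin{lemma}\label{lem:count}
Let $\calF\subseteq\varOmega^{n\times n}$ be a nonempty set on which $Q$ is
constant, and let $M$ have the law $\Prob_\xi$ conditioned on $\calF$.
Take the pairs $(R_j,C_j)$ from Proposition~\ref{prop:structure}.
Then, with probability $1-o(1)$,
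\[
   \varPsi(M):=\sum_{i,j}\log\rho(R_j\cap C_i)\ge\log\Prob_\xi(\calF)-o(n^2).
\]
The error terms are uniform over $\calF$.
\end{lemma}

\begin{proof}
For real $y$, let $\calF_y$ consist of the arrays in $\calF$ with
$|E|\le\eps_n^{1/2}n^2$ and $\varPsi\le y$.
Give each such array the label $(M_{\cdot S},\,(R_j,C_j)_{j\in[n]},\,E)$.
There are $e^{o(n^2)}$ possible labels.

Fix a label, and expose an array with law $\Prob_\xi$ in the order described
above. When cell $(i,j)$ is reached, the values of $P_{ij}$ and $P'_{ij}$ can
be computed from the label and the exposed entries.
If $(i,j)\notin E$, then the array can have this label only if its next entry
lies in $(P_{ij}+R_j)\cap(P'_{ij}+C_i)$. This set is empty or a coset of
$R_j\cap C_i$, so the conditional probability is at most $\rho(R_j\cap C_i)$.
Since $\rho$ is bounded below by a positive constant, the arrays in $\calF_y$
with this label have total probability at most $\exp(y+O(|E|))$.

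It follows that $\Prob_\xi(\calF_y)\le\exp(y+\eps'_nn^2)$ for some
$\eps'_n\to0$ which does not depend on $\calF$ or $y$.
Taking $y=\log\Prob_\xi(\calF)-\eps'_nn^2-n$ gives
$\Prob(M\in\calF_y)\le e^{-n}$.
Finally, $\Prob(|E|>\eps_n^{1/2}n^2)\le\eps_n^{1/2}$ by Markov's inequality.
\end{proof}

\section{The exponential order}\label{s:exponents}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Using the empirical distribution of the pairs $(R_j,C_j)$ in the definition
of $\varPhi$, we see that $\varPsi(M)\le\varPhi n^2$ always.
The upper bound follows from Lemma~\ref{lem:count} with
$\calF=\{M:Q(M)=Z\}$.

For the lower bound, fix a distribution supported on $t$ null pairs.
Divide $[n]$ into $t$ classes whose sizes are asymptotically proportional to
the probabilities, and let $(R_j,C_j)$ be the null pair of the class of $j$.
Choose $u_{ij}\in\C^k$, depending only on the classes of $i$ and $j$, such
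that $\Prob(\xi\in u_{ij}+(R_j\cap C_i))=\rho(R_j\cap C_i)$.
The event that $M_{ij}-u_{ij}\in R_j\cap C_i$ for all $i,j$ has probability
\[
   \exp\bigl((\E\log\rho(R\cap C')+o(1))\,n^2\bigr).
\]
On this event $\omega(M_{ij}-u_{ij},M_{ji'}-u_{ji'})=0$ for all $i,j,i'$, so
\[
   Q(M)_{ii'}=\sum_j\bigl(\omega(u_{ij},M_{ji'})+\omega(M_{ij},u_{ji'})
       -\omega(u_{ij},u_{ji'})\bigr).
\]
Thus $Q(M)$ is determined by the sum of each row over each class and the sum
of each column over each class. There are $2tn$ such sums, and each has at
most $(n+1)^{|\varOmega|}$ possible values.
So $Q(M)$ takes only $e^{O(n\log n)}$ values on the event, and one of them
has probability at least $\exp((\E\log\rho(R\cap C')+o(1))n^2)$.
Taking the supremum over distributions completes the proof.
\end{proof}

The null pairs for commutators are easy to describe.

\begin{lemma}\label{lem:wedge}
Let $\omega$ be given by~\eqref{eq:wedge}, and let $(R,C)$, $(R',C')$ be
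independent samples from a finitely supported distribution on null pairs.
For each one-dimensional subspace $V$ put $\beta_V:=\Prob(R=C=V)$, and let
$\beta:=\sum_V\beta_V$ and $\beta_*:=\max_V\beta_V$. Then
\[
   \E\dim(R\cap C')\le\tfrac k4(1-\beta)^2+\beta(1-\beta)+\beta\beta_*
   \le\tfrac k4(1-\beta)+\beta .
\]
\end{lemma}

\begin{proof}
We have $\omega(x,y)=0$ exactly when $x$ and $y$ are linearly dependent.
So in a null pair either one subspace is zero, or the two subspaces are equal
and one-dimensional. Let $\alpha$ be the probability that $R$ is nonzero and
$C$ is zero, and let $\alpha'$ be the probability of the reverse.
Then $\alpha+\alpha'\le1-\beta$ and
\[
   \E\dim(R\cap C')\le k\alpha\alpha'+(\alpha+\alpha')\beta+\sum_V\beta_V^2 .
\]
Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Here the coordinates of $\xi$ are independent. By Lemma~\ref{lem:odlyzko} we
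have $\rho(W)\le p^{k-\dim W}$, and equality holds for coordinate subspaces.

For (a), take $k=1$ and $\omega(x,y)=xy$. In every null pair one subspace is
zero, so $\E\dim(R\cap C')\le\frac14$. Equality holds for the uniform
distribution on $(\C,0)$ and $(0,\C)$. Hence $\varPhi=\frac34\log p$.

For (b), Lemma~\ref{lem:wedge} gives $\E\dim(R\cap C')\le\max\{1,k/4\}$.
The value $1$ is attained when $R$ and $C$ both equal the first coordinate
axis, and the value $k/4$ by the uniform distribution on $(\C^k,0)$ and
$(0,\C^k)$. Hence $\varPhi=(k-\max\{1,k/4\})\log p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
The upper bound is Corollary~\ref{cor:examples}(b) with uniform entries, and
tuples of equal matrices show that $N_k(A,n)\ge q^{n^2}$.

For the other lower bound, fix $a_0\in A$ and put $m:=\lfloor n/2\rfloor$.
By the pigeonhole principle, there is a family of at least
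$q^{m(n-m)}(n+1)^{-qn}$ matrices in $A^{m\times(n-m)}$ which all have the
same vector of row sums and the same vector of column sums.
Take any $k$ members of the family. Let $X_b$ have the $b$th of them as its
top right block and $a_0$ in every other position.
Then $X_b=a_0J+Y_b$, where $J$ is the matrix of ones and $Y_b$ is supported
on the top right block. We have $Y_aY_b=0$, and
$J(Y_a-Y_b)=(Y_a-Y_b)J=0$ because the line sums agree.
So the matrices $X_b$ commute, and $N_k(A,n)\ge q^{kn^2/4-O(n\log n)}$.
\end{proof}

\section{Deferred proofs}\label{s:deferred}

\subsection{Proof of Lemma~\ref{lem:far}}

Let $\varOmega=A^k$, let $\xi$ be uniform, and let $\omega$ be given
by~\eqref{eq:wedge}. In this proof, entropies are taken to base $q$.
Let $\calF$ be the set of commuting tuples which are not $\theta$-collinear,
and let $M$ be uniform on $\calF$. If the lemma is false, then
\begin{equation}\label{eq:large}
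    H(M)=\log_q|\calF|\ge(1-o(1))\,n^2
\end{equation}
along an infinite sequence of values of $n$, to which we now restrict.
We will find a random $v\in\calV$ for which the matrices~\eqref{eq:T} have
entropy $o(n^2)$, and this will contradict~\eqref{eq:large}.

\medskip\noindent\emph{Finding the direction.}
Apply Proposition~\ref{prop:structure} to $M$, and write $F:=M_{\cdot S}$.
Since $\rho(W)\le q^{\dim W-k}$, Lemma~\ref{lem:count} and~\eqref{eq:large}
show that, with probability $1-o(1)$,
\[
   \frac1{n^2}\sum_{i,j}\dim(R_j\cap C_i)\ge1-o(1).
\]
Apply Lemma~\ref{lem:wedge} to the empirical distribution of the pairs
$(R_j,C_j)$. As $k\le3$, its second bound forces $\beta=1-o(1)$, and then its
first bound forces $\beta_*=1-o(1)$.
Every one-dimensional subspace occurring in $\calN$ is spanned by an element
of $\calV$. So there is a function $v\in\calV$ of $M$ such that the expected
number of $j$ with $R_j\ne\C v$ is $o(n)$. Note that $H(v)=O(1)$.

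Put $\zeta_{ij}:=\Prob(M_{ij}\notin P_{ij}+\C v)$.
We can choose $\eta=\eta(n)\to0$ with
\[
   \eta\ge1/n,\qquad |S|\le\eta n,\qquad \sum_{i,j}\zeta_{ij}\le\eta n^2 .
\]
Let $T$ be the array formed by the matrices~\eqref{eq:T} for this $v$.
Its entry $T_{ij}=M_{ij}-(X_a)_{ij}\,v$ is the image of $M_{ij}$ under a
linear map with kernel $\C v$.
If $M_{ij}\in P_{ij}+\C v$, then $P_{ij}$ and $v$ determine $T_{ij}$ and
leave at most $q$ possibilities for $M_{ij}$.
By conditioning on whether this occurs, we obtain
\begin{align}
   H(M_{ij}\mid F,v,M_{i,<j})&\le1+\psi(\zeta_{ij}),\label{eq:fano1}\\
   H(T_{ij}\mid F,v,M_{i,<j})&\le\psi(\zeta_{ij}),\label{eq:fano2}
\end{align}
where $\psi(x):=-x\log_qx-(1-x)\log_q(1-x)+kx$.
The function $\psi$ is concave, and $\psi(x)\to0$ as $x\to0$.

\medskip\noindent\emph{Bounding the entropy of single entries.}
Put $m:=\lceil\eta^{1/2}n\rceil$, so that $m\to\infty$, $m=o(n)$ and
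$|S|=o(m)$. The average of $\zeta_{ij}$ over $i\in[n]$ and $j\in[m]$ is at
most $\eta^{1/2}$. By~\eqref{eq:fano1}, the chain rule and concavity,
\begin{equation}\label{eq:prefix}
   \sum_iH(M_{i,[m]}\mid F)\le nH(v)+\sum_i\sum_{j\le m}\bigl(1+\psi(\zeta_{ij})\bigr)
   =(1+o(1))\,nm .
\end{equation}
Let $F':=M_{\cdot\,S\cup[m]}$, so $H(F')=o(n^2)$.
Fix $i$ and $j\notin S\cup[m]\cup\{i\}$, and list the elements of
$[m]\setminus(S\cup\{i\})$ as $j_1,\ldots,j_u$, where $u\ge m-|S|-1$.
The set $\calF$ is invariant under applying the same permutation to rows and
columns. The transposition of $j$ and $j_l$ fixes $i$, fixes
$j_1,\ldots,j_{l-1}$, and merely rearranges the entries of $F$. Hence
\[
   H(M_{ij_l}\mid F,M_{ij_1},\ldots,M_{ij_{l-1}})
   =H(M_{ij}\mid F,M_{ij_1},\ldots,M_{ij_{l-1}})\ge H(M_{ij}\mid F').
\]
Summing over $l$ gives $H(M_{ij}\mid F')\le H(M_{i,[m]}\mid F)/(m-|S|-1)$.
Entries in the columns $S\cup[m]$ are determined by $F'$, and the diagonal
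entries have total entropy at most $kn$. So~\eqref{eq:prefix} implies that
\begin{equation}\label{eq:single}
   \sum_{i,j}H(M_{ij}\mid F')\le(1+o(1))\,n^2 .
\end{equation}

\medskip\noindent\emph{The contradiction.}
By~\eqref{eq:large},
\[
   \sum_{i,j}H(M_{ij}\mid F',v,M_{i,<j})\ge H(M\mid F',v)\ge(1-o(1))\,n^2 .
\]
Subtracting this from~\eqref{eq:single} gives
\[
   \sum_{i,j}I(M_{ij};M_{i,<j}\mid F',v)=o(n^2).
\]
Since $T_{ij}$ is a function of $M_{ij}$ and $v$, and $F$ is a function
of $F'$, it follows from~\eqref{eq:fano2} that
\[
   \sum_{i,j}H(T_{ij}\mid F',v)
   \le\sum_{i,j}\bigl(\psi(\zeta_{ij})+I(M_{ij};M_{i,<j}\mid F',v)\bigr)=o(n^2).
\]
Therefore $H(v,T)=o(n^2)$.

Given $v$ and $T$, the array $M$ is determined by $X_a$, which commutes with
every $T_b$. As $M$ is not $\theta$-collinear, some $T_b$ satisfies the
hypothesis of Lemma~\ref{lem:centraliser}.
So $H(M\mid v,T)\le(1-\theta)n^2$, and $H(M)\le(1-\theta+o(1))n^2$.
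This contradicts~\eqref{eq:large}. \qed

\subsection{Proof of Lemma~\ref{lem:near}}

Fix an even integer $\ell$ with $\kappa_\ell\le q^{-6}$. The implicit
constants below depend only on $A$, $k$ and $\ell$, and not on $\theta$.
Since $\calV$ is finite, we may fix $v$.
Write $X:=X_a$ and $U_b:=T_b-\lambda_bI$.
The tuple is determined by $X$ and the pairs $(\lambda_b,U_b)$, and $X$
commutes with every $U_b$.

Let $V$ be the sum of the column spaces of the matrices $U_b$, and let $V'$
be the sum of their row spaces. Put $r:=\dim V$, $r':=\dim V'$ and $w:=r+r'$.
Then $1\le r,r'\le k\theta n$.
For $K\subseteq[n]$, let $V|_K$ be the projection of $V$ onto the coordinates
in $K$.

Choose disjoint sets $I_1,\ldots,I_\ell$ successively as follows.
With $K_t:=[n]\setminus(I_1\cup\cdots\cup I_{t-1})$, let $I_t$ be a minimal
subset of $K_t$ such that $\dim V|_{I_t}=\dim V|_{K_t}$. Then $|I_t|\le r$.
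Choose $I'_1,\ldots,I'_\ell$ in the same way for $V'$.
Let $\varLambda$ be the union of all $2\ell$ sets, so
$|\varLambda|\le\ell w$, and define
\[
   s:=\dim V|_{[n]\setminus\varLambda},\qquad
   s':=\dim V'|_{[n]\setminus\varLambda}.
\]
By construction,
\begin{equation}\label{eq:ranks}
   \dim V|_\varLambda=r\qquad\text{and}\qquad
   \dim V|_{I_t}\ge s\quad\text{for $t\in[\ell]$.}
\end{equation}
Choose $B\subseteq[n]\setminus\varLambda$ with $|B|=\dim V|_B=s$.
There are unique coefficients $c_{ij}$, determined by $B$ and
$V|_{[n]\setminus\varLambda}$, such that
\begin{equation}\label{eq:coefficients}
   u_i=\sum_{j\in B}c_{ij}u_j\qquad
   \text{for all $u\in V$ and $i\notin\varLambda$.}
\end{equation}
Define $B'$ and $c'_{ij}$ similarly for $V'$.
We now count tuples with given $r,r',s,s'$.

\medskip\noindent\emph{Choices for $\lambda_b$ and $U_b$.}
Each entry of $T_b$ has at most $q^2$ possible values.
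As $\rank U_b\le r$, the number $\lambda_b$ is an eigenvalue of the leading
principal submatrix of $T_b$ of order $r+1$. So there are $q^{O(w^2)}$
choices for $\lambda_1,\ldots,\lambda_k$. Once they are chosen, each entry of
each $U_b$ has at most $q^2$ possible values. Next specify
\begin{itemize}\itemsep=0pt
\item the sets $\varLambda$, $B$ and $B'$, in $n^{O(w)}$ ways;
\item the entries of each $U_b$ in
$(\varLambda\cup B)\times(\varLambda\cup B')$, in $q^{O(w^2)}$ ways;
\item the positions and entries of $s$ columns of the matrices $U_b$ whose
projections span $V|_{[n]\setminus\varLambda}$, in at most $(kn)^sq^{2sn}$
ways;
\item the positions and entries of $s'$ rows whose projections span
$V'|_{[n]\setminus\varLambda}$, in at most $(kn)^{s'}q^{2s'n}$ ways.
\end{itemize}
These data determine the coefficients $c_{ij}$ and $c'_{ij}$.
The coefficients $c'_{ij}$ then determine the rows of $U_b$ indexed by
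$\varLambda\cup B$, and~\eqref{eq:coefficients} determines the remaining
rows. So the number of choices for all the pairs $(\lambda_b,U_b)$ is at most
\begin{equation}\label{eq:Uchoices}
   q^{2(s+s')n+O(w^2+w\log n)}.
\end{equation}

\medskip\noindent\emph{Choices for $X$.}
Fix the matrices $U_b$, and let $i\notin\varLambda\cup B$.
Every column of $U_bX$ lies in $V$. If $XU_b=U_bX$, then the columns of
$XU_b$ satisfy~\eqref{eq:coefficients} too. As this holds for all $b$,
\begin{equation}\label{eq:rowcondition}
   \Bigl(X_{i\cdot}-\sum_{j\in B}c_{ij}X_{j\cdot}\Bigr)\,u=0
   \qquad\text{for all $u\in V$.}
\end{equation}
In the same way, for $i\notin\varLambda\cup B'$,
\begin{equation}\label{eq:columncondition}
   u'\,\Bigl(X_{\cdot i}-\sum_{j\in B'}c'_{ij}X_{\cdot j}\Bigr)=0
   \qquad\text{for all $u'\in V'$.}
\end{equation}

Let $X$ be uniform on $A^{n\times n}$. Condition on all entries except those
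in the pairwise disjoint blocks $X_{i\varLambda}$ with
$i\notin\varLambda\cup B$ and $X_{\varLambda i}$ with
$i\notin\varLambda\cup B'$.
Each instance of~\eqref{eq:rowcondition} becomes a system of linear equations
in the single block $X_{i\varLambda}$, and each instance
of~\eqref{eq:columncondition} involves only $X_{\varLambda i}$.
These events are therefore conditionally independent.

By~\eqref{eq:ranks}, the probability of~\eqref{eq:rowcondition} is at most
$q^{-r}$ by Lemma~\ref{lem:odlyzko}, and at most $q^{-6s}$ by
Lemma~\ref{lem:halasz}. Similarly, the probability
of~\eqref{eq:columncondition} is at most $q^{-\max\{r',6s'\}}$.
There are $n-O(w)$ events of each kind, and $s\le r$, $s'\le r'$.
Multiplying by~\eqref{eq:Uchoices}, the number of tuples with the given
$r,r',s,s'$ is at most
\begin{equation}\label{eq:total}
   q^{n^2-\varDelta n+O(w^2+w\log n)},
\end{equation}
where
\[
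   \varDelta:=\bigl(\max\{r,6s\}-2s\bigr)+\bigl(\max\{r',6s'\}-2s'\bigr).
\]
The first bracket is an integer which is at least $2r/3$, and the second is
an integer which is at least $2r'/3$. Hence $\varDelta\ge\max\{2,\,2w/3\}$.

The cases with $w\le4$ contribute at most $n^{O(1)}q^{n^2-2n}$.
Since $w\le2k\theta n$, we can choose $\theta$ so small that the error term
in~\eqref{eq:total} is at most $wn/6$ for large $n$.
Then each case with $w\ge5$ contributes at most
$q^{n^2-wn/2}\le q^{n^2-5n/2}$, and there are $O(n^4)$ cases.
This completes the proof. \qed

\end{document}
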